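\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\newcommand{\Area}{\mathrm{Area}}
\let\D=\Delta
\let\ge=\geqslant
\let\le=\leqslant
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\inv}{^{-1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rvr}{\curvearrowright}
\newcommand{\ZZ}{\mathbb{Z}}
\let\wh=\widehat
\let\wt=\widetilde

\begin{document}

\title{On word reversing in Euclidean Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Artin groups are expected to satisfy a quadratic
isoperimetric inequality, but, for most Euclidean types,
no polynomial bound seems to have been known. We prove
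that the Dehn function of every Euclidean Artin group is
at most cubic. The proof uses word reversing over an
infinite alphabet, inside a fragment of a Cayley graph
that reversing cannot leave, together with weights on the
edges. It also solves the word problem in almost quadratic
time, and it gives polynomial bounds for all Artin groups
assembled from spherical and Euclidean pieces.
\end{abstract}

\maketitle

The question behind this paper is how many braid relations
are needed to prove that a word represents~$1$ in an Artin
group of Euclidean (or affine) type.

Let $A$ be an Artin group with standard generating
set~$S$. The \emph{area} of a word~$u$ that represents~$1$
is the least number of conjugates of defining relators and
their inverses whose product is freely equal to~$u$. The
\emph{Dehn function} $\delta_A(\ell)$ is the largest area
of such a word of length at most~$\ell$. In spherical type,
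word reversing fills every loop with a grid of $O(\ell^2)$
squares. The squares are taken from a finite list, so
$\delta_A$ is at most quadratic \cite{Cha, Dgk}. The same
bound is known in type~FC \cite{HO2}, in dimension two
\cite{HO1}, and for the groups treated in~\cite{HaH}. It
is expected to hold for all Artin groups.

The Euclidean types form the first family beyond the
spherical ones. Types $\wt A_n$ and~$\wt C_n$ are
commensurable with mapping class groups~\cite{ChC}, hence
automatic~\cite{Mos}, and $\wt G_2$ has dimension two, so
the quadratic bound holds for them. For all Euclidean
types, McCammond and Sulway solved the word
problem~\cite{McS}, extending work of Digne
\cite{Di1, Di2}, and Paolini and Salvetti proved the
$K(\pi,1)$ conjecture~\cite{PaS}. Two recent preprints
announce the $K(\pi,1)$ conjecture for all Artin
groups~\cite{OA1}, and an Artin group with no geometric
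$\mathrm{CAT}(0)$ action~\cite{OA2}. However, we know of
no published result that answers the following question
for the whole Euclidean family, or for any of the types
$\wt E_6$, $\wt E_7$, $\wt E_8$,~$\wt F_4$.

\begin{ques} \label{Q:Main}
Does every Artin group of Euclidean type satisfy a
polynomial isoperimetric inequality?
\end{ques}

We answer Question~\ref{Q:Main} positively, by an argument
that is the same for all types.

\begin{prop} \label{P:Main}
Let $A$ be an Artin group of irreducible Euclidean type.\\
(i) There is a constant~$c$ such that
$\delta_A(\ell) \le c\,\ell^3$ holds for every~$\ell$.\\
(ii) Whether a word of length~$\ell$ represents~$1$ in~$A$
can be decided using $O(\ell^2 \log \ell)$ bit operations.
\end{prop}

The result extends to a larger class, at the cost of the
exponent.

\begin{prop} \label{P:Infty}
Let $A$ be an Artin group with $S$ finite. Assume that
every subset of~$S$ involving no label~$\infty$ generates
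a direct product of Artin groups each of which is
spherical, Euclidean, or two-dimensional. Then $\delta_A$
is bounded by a polynomial.
\end{prop}

We do not reach the expected exponent~$2$ in
Proposition~\ref{P:Main}$(i)$. The last section says where
the extra factor is lost.

Before entering the details, let us describe the method.
McCammond and Sulway embed~$A$ in a Garside group~$C$,
where word reversing is available. Two obstacles keep this
from giving an isoperimetric inequality for~$A$. First,
$C$ is in general larger than~$A$. A loop of~$A$ is filled
by a diagram that leaves~$A$, and Dehn functions do not
pass to subgroups. Second, $C$ has infinitely many simple
elements, so counting the squares of a diagram does not
bound its area.

To deal with these obstacles we adapt the method that
Dehornoy and Wiest used in~\cite{DeW} to bound the length
of the intermediate words in braid word reversing. They
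organize reversing into a grid of simple elements. They
confine all derived words to a fragment of the Cayley
graph that is closed under reversing, a device that goes
back to~\cite{Dfo}. They then put weights on the edges of
the fragment, and follow the effect of a single reversing
step on the weights. Their fragment is finite, and their
weights are Fibonacci numbers. Our fragment is infinite,
but it retracts onto~$A$, and this removes the first
obstacle. Our weight measures a position along the axis of
a Coxeter element. One reversing step raises it by a
bounded amount, and a square has area at most linear in
the weight, which removes the second obstacle.


\section{Word reversing}

By a \emph{Garside structure} on a group~$C$ we mean a
submonoid~$C^+$ that generates~$C$ and an element~$\D$
of~$C^+$ with the following properties. The monoid~$C^+$
has no invertible element other than~$1$. Any two elements
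$x, y$ of~$C^+$ have a least common right multiple
$x \vee y$. The left divisors of~$\D$ coincide with its
right divisors, and they generate~$C^+$. These divisors
are called \emph{simple}, and their set~$P$ is allowed to
be infinite. Conjugation by~$\D$ is then an automorphism
of~$C^+$ that preserves~$P$. If $x, y$ are simple, so are
$x \vee y$ and $x\inv(x \vee y)$.

\begin{defi}
A \emph{$P$-word} is a word in the letters $x$ and $x\inv$
with $x$ in~$P$. The former letters are called positive
and the latter negative. A \emph{reversing step} is a
replacement
\begin{equation} \label{E:Step}
x\inv y \ \rvr \ x' y'{}\inv, \qquad \text{where }
x x' = y y' = x \vee y.
\end{equation}
Letters equal to~$1$ are kept, so a step changes neither
the number of positive letters nor the number of negative
letters.
\end{defi}

Let $u$ be a $P$-word with $p$ negative and $q$ positive
letters, and number the letters of each sign from left to
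right. A step exchanges the $i$th negative letter with the
$j$th positive letter for some pair $(i,j)$, and no pair
occurs twice. So the steps form part of a $p \times q$
grid, the reversing grid of~\cite{DeW}. After at most $pq$
steps we reach a word $u_1 v_1\inv$ with $u_1, v_1$
positive. We call this the \emph{first pass}. The
\emph{second pass} consists in reversing $v_1\inv u_1$ in
the same way, and it too takes at most $pq$ steps. The
next lemma is classical~\cite{Dgk}. We recall the proof
because $P$ is infinite here.

\begin{lemm} \label{L:TwoPass}
A $P$-word represents~$1$ in~$C$ if and only if the second
pass ends with a word all of whose letters are~$1$
or~$1\inv$.
\end{lemm}

\begin{proof}
Reversing preserves the element represented, and
$v_1\inv u_1$ is conjugate to $u_1 v_1\inv$. So the
condition is sufficient. Conversely, assume that $u_1$
and~$v_1$ represent the same element~$g$ of~$C^+$. Draw
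$v_1\inv u_1$ as a path that starts at~$g$, descends
to~$1$, and returns to~$g$. All its vertices are left
divisors of~$g$. A reversing step preserves this property,
since $f(x \vee y)$ divides~$g$ whenever $fx$ and $fy$ do.
If $u_2 v_2\inv$ is the final word, it follows that
$g u_2$, which equals $g v_2$, divides~$g$. Hence $u_2$
and~$v_2$ represent~$1$, and so does each of their
letters.
\end{proof}

The Artin group of type~$\wt A_1$ is free, so we leave it
aside. Until the end of Section~\ref{S:Area}, $A$ has
irreducible Euclidean type and rank $n+1 \ge 3$. Its
Coxeter group~$W$ acts on~$\RR^n$ as a discrete reflection
group, and we put the origin at a special vertex. For $x$
in~$W$, we write $\|x\|$ for the least number of
reflections of~$W$ whose product is~$x$. Here is what we
use from the work of McCammond and Sulway.

\begin{prop} \cite{McS} \label{P:MS}
There exist a group~$C$ with a Garside structure
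$(C^+, \D)$, and subgroups $F$ and~$D$ of~$C$, with the
following properties.

(a) The group~$C$ is the amalgamated product $A *_D F$.
The set of simple elements is a union $P = P_A \cup P_F$,
where $P_A$ is a subset of~$A$ that contains~$S$, and
$P_F$ is a finite generating subset of~$F$. Both subsets
contain~$1$ and~$\D$.

(b) There are decompositions
$F = F_1 \times \dots \times F_k$ and
$\D = \D_1 \cdots \D_k$ with $\D_i$ in~$F_i$, and
conjugation by each~$\D_i$ permutes~$P_F$. There is a
homomorphism $F \to \ZZ^k$ that maps $\D_i$ to the $i$th
basis vector, and $D$ is the inverse image of the diagonal
$\ZZ(1, \dots, 1)$.

(c) The image~$w$ of~$\D$ in~$W$ is a Coxeter element. It
has no fixed point, and the fixed space of its linear part
is a line. The projection $A \to W$ maps $P_A$ bijectively
onto the set of all~$x$ satisfying
$\|x\| + \|x\inv w\| = n+1$, and the exponent sum of an
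element of~$P_A$ is the reflection length of its image. If
$x$ is the image of an element of $P_A \setminus P_F$,
then $x$ and $x\inv w$ both have fixed points.
\end{prop}

In the notation of~\cite{McS}, the groups $C$, $A$, $F$,
$D$ are $C_w$, $W_w$, $F_w$, $D_w$. The Garside structure,
the amalgam, and the identification of~$W_w$ with~$A$ are
Theorems A, B, and~C there, and the sets of simple
elements are compared in Section~7. The groups~$F_i$ are
Artin groups of spherical type~$B$ with their dual Garside
structures, and the map to~$\ZZ^k$ records the winding
numbers (Sections 7 and~9). Part~(c) belongs to the
description of the interval $[1,w]$ given in~\cite{McC}
and recalled in~\cite{McS}. This material is also
summarized in~\cite{PaS}.


\section{Weights on simple elements}

Conjugation by~$\D$ permutes the finite generating
set~$P_F$, and the linear part of~$w$ has finite order. So
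we can fix a positive power~$z$ of~$\D$ that is central
in~$F$ and acts on~$\RR^n$ as a translation, say by the
vector~$\mu$. As $w$ has no fixed point, $\mu$ is not
zero. We put $\phi(x) = z\inv x z$.

\begin{defi}
A simple element is \emph{vertical} if it does not belong
to~$P_F$. The set of vertical elements is denoted by~$V$.
A \emph{relation} is a triple $(x, y, t)$ of simple
elements satisfying $xy = t$.
\end{defi}

The automorphism~$\phi$ fixes $P_F$ pointwise, and
therefore it permutes~$V$. The periodicity expressed by
the next lemma is visible in \cite{McC, McS, PaS}. We give
a proof of the form we need.

\begin{lemm} \label{L:Orbits}
The group generated by~$\phi$ acts on~$V$ freely, with
finitely many orbits. In particular, $P_F$ is the set of
simple elements fixed by~$\phi$, and $V$ is contained in
$A \setminus F$.
\end{lemm}

\begin{proof}
We identify the elements of~$V$ with their images in~$W$.
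Let $x$ be vertical, and put $\bar x = x\inv w$. Write
$$x(e) = Le + v, \qquad \bar x(e) = \bar L e + \bar v,
\qquad U = \Img(L - 1), \qquad \bar U = \Img(\bar L - 1).$$
As $x$ has a fixed point, every vector $x(e) - e$ lies
in~$U$, and in particular $v$ does. Moreover we have
$\|x\| = \dim U$. Indeed, $x$ is a product of $\dim U$
reflections by Carter's lemma~\cite{Car} applied to the
stabilizer of a fixed point, and its linear part is not a
product of fewer. The same holds for~$\bar x$. Hence we
have $\dim U + \dim \bar U = n+1$.

The vectors $w(e) - e$ lie in $U + \bar U$. By
Proposition~\ref{P:MS}(c), they form an affine hyperplane
that does not contain~$0$. So we have
$U + \bar U = \RR^n$.

Assume $\phi^i(x) = x$ with $i \ne 0$. Then $x$
and~$\bar x$ commute with the translation by~$i\mu$, so
$L$ and~$\bar L$ fix~$\mu$. Thus $\mu$ is orthogonal to
$U + \bar U$, which is absurd. So the action is free.

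Now fix~$L$, for which there are finitely many
possibilities. This determines~$\bar L$. The translation
part of~$w$ is $v + L \bar v$. The linear map
$(v, \bar v) \mapsto v + L\bar v$ from $U \times \bar U$
to~$\RR^n$ has image $U + \bar U$, so its kernel has
dimension~$1$. Consequently, the vectors~$v$ that come
from vertical elements with linear part~$L$ lie on one
affine line. They also lie in the translation lattice
of~$W$, so they form a discrete subset of that line. The
map~$\phi$ adds $(L-1)\mu$ to~$v$, and this vector is not
zero because the action is free. So there are finitely
many orbits.

The last assertions follow, since $z$ is central in~$F$.
\end{proof}

\begin{lemm} \label{L:Relations}
(i) If a relation has a vertical entry, then its three
entries lie in~$A$.

(ii) There are finitely many $\phi$-orbits of relations.
\end{lemm}

\begin{proof}
$(i)$ All entries lie in $A \cup F$, and the vertical one
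lies in $A \setminus D$. Assume that another entry lies in
$F \setminus D$. Then the third entry is a product of an
element of $A \setminus D$ and an element of
$F \setminus D$, in some order. By the normal form theorem
for amalgamated products, it does not lie in $A \cup F$, a
contradiction.

$(ii)$ A relation $(x,y,t)$ is determined by any two of
its entries. If $t$ lies in~$P_F$, then $t$ is fixed
by~$\phi$, and $x$ ranges over finitely many orbits. So
these relations form finitely many orbits.

By Lemma~\ref{L:Orbits}, it remains to see that a given
vertical element~$t$ is the last entry of finitely many
relations only. As $P_F$ is finite, we may assume that $x$
and~$y$ are vertical too. Comparing exponent sums, we find
$\|x\| + \|y\| = \|t\|$. Put $m = \|t\|$. We saw above
that $m$ is the rank of $L - 1$, where $L$ is the linear
part of~$t$, so it is also the codimension of the
fixed set~$\Fix(t)$. By concatenating shortest
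factorizations of $x$ and~$y$, we write~$t$ as a product
of $m$ reflections. Their roots span a space that contains
$\Img(L-1)$, so they are linearly independent. Hence the
mirrors meet in an affine subspace of codimension~$m$.
This subspace is contained in~$\Fix(t)$, and so equals it.
It follows that $x$ fixes $\Fix(t)$ pointwise. Point
stabilizers in~$W$ are finite, so there are finitely many
possibilities for~$x$.
\end{proof}

\begin{defi}
Choose one element in each $\phi$-orbit of~$V$. If $x$ is
$\phi^i(x_0)$ with $x_0$ a chosen element, we call~$i$ the
\emph{index} of~$x$, and we define the \emph{weight}
of~$x$ to be $h(x) = |i|$. The elements of~$P_F$ have
weight~$0$.
\end{defi}

Applying~$\phi$ to a relation raises all indices by~$1$.
So, by Lemma~\ref{L:Relations}$(ii)$, there is a
constant~$K$ such that
\begin{equation} \label{E:K}
\text{two vertical entries of one relation have indices
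differing by at most~$K$.}
\end{equation}
We can now describe the effect of one reversing step.

\begin{lemm} \label{L:Step}
Let $x, y$ be simple, and write
$t = x \vee y = x x' = y y'$.

(i) If $x$ and $y$ lie in~$P_F$, then so do $t$, $x'$,
and~$y'$.

(ii) In every case, the weights of $t$, $x'$, and~$y'$ are
at most $\max(h(x), h(y)) + 2K$.
\end{lemm}

\begin{proof}
$(i)$ The map~$\phi$ is an automorphism of~$C^+$. If it
fixes $x$ and~$y$, then it fixes $x \vee y$, and
therefore $x'$ and~$y'$. We conclude using
Lemma~\ref{L:Orbits}.

$(ii)$ Assume first that $t$ is vertical. By~$(i)$, one of
$x$,~$y$ is vertical, so \eqref{E:K} gives
$h(t) \le \max(h(x), h(y)) + K$. By~\eqref{E:K} again, the
weights of $x'$ and~$y'$ are at most $h(t) + K$.

Assume now that $t$ lies in~$P_F$. If $x'$ is vertical,
then so is~$x$, for otherwise $\phi$ would fix
$x' = x\inv t$. Hence we have $h(x') \le h(x) + K$. The
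same argument applies to~$y'$.
\end{proof}

\begin{lemm} \label{L:Weights}
Let $u$ be a $P$-word of length~$\ell$ whose letters have
weight at most~$h_0$. Then every simple element that
occurs in one of the two passes, as a letter or as the lcm
of a step, has weight at most $h_0 + 4K\ell$.
\end{lemm}

\begin{proof}
Let $u$ have $p$ negative and $q$ positive letters, and
consider the step~$(i,j)$ of the first pass. Its negative
letter is either a letter of~$u$, or it was produced by
the step $(i, j-1)$. Its positive letter is either a
letter of~$u$, or it was produced by the step $(i+1, j)$.
By Lemma~\ref{L:Step}$(ii)$ and induction on $p - i + j$,
the elements produced by the step~$(i,j)$ have weight at
most $h_0 + 2K(p - i + j)$. This is at most
$h_0 + 2K\ell$. The second pass also starts from a word of
length~$\ell$, so it adds at most $2K\ell$.
\end{proof}


\section{Area upper bounds} \label{S:Area}

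So far we have worked in~$C$. To come back to~$A$, we
introduce a fragment of the Cayley graph of~$C$ with
respect to~$P$. We write $(g,x)$ for the edge labelled~$x$
from $g$ to~$gx$.

\begin{defi}
Let $\Gamma$ be the graph whose vertices are the
products~$af$ with $a$ in~$A$ and $f$ in~$F$, and whose
edges are the pairs $(g,x)$, with $g$ a vertex, such that
$x$ lies in~$P_F$, or $x$ is vertical and $g$ lies in~$A$.
A $P$-word is \emph{traced} in~$\Gamma$ from~$g$ if it
labels a path of~$\Gamma$ that starts at~$g$. A
\emph{triangle} consists of three edges $(g,x)$, $(gx,y)$,
$(g,t)$ of~$\Gamma$ such that $(x,y,t)$ is a relation.
\end{defi}

Thus $\Gamma$ is a Cayley graph of~$A$, to which a Cayley
graph of~$F$ has been attached along each coset of~$D$.

\begin{lemm} \label{L:Closed}
Let $(g,x)$ and $(g,y)$ be edges of~$\Gamma$, and write
$t = x \vee y = xx' = yy'$. Then $(g,t)$, $(gx, x')$, and
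$(gy, y')$ are edges of~$\Gamma$. Hence the family of
words traced in~$\Gamma$ from a given vertex is closed
under reversing, and each step pushes the path across two
triangles.
\end{lemm}

\begin{proof}
If $g$ does not lie in~$A$, then $x$ and~$y$ lie in~$P_F$.
By Lemma~\ref{L:Step}$(i)$, so do $t$, $x'$, and~$y'$, and
the three edges belong to~$\Gamma$.

Assume that $g$ lies in~$A$. Then $(g,t)$ is an edge
of~$\Gamma$, whatever $t$ is. If $x'$ lies in~$P_F$, then
$(gx, x')$ is an edge of~$\Gamma$. If $x'$ is vertical,
then Lemma~\ref{L:Relations}$(i)$, applied to $(x,x',t)$,
shows that $x$ lies in~$A$. So $gx$ lies in~$A$, and again
$(gx, x')$ is an edge of~$\Gamma$. The case of $(gy, y')$
is the same.
\end{proof}

Next we retract $\Gamma$ onto~$A$. Put
$\Lambda = \ZZ^k / \ZZ(1, \dots, 1)$.
Proposition~\ref{P:MS}(b) gives a homomorphism
$\omega : F \to \Lambda$ with kernel~$D$. Since $C$ is
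$A *_D F$, we can extend it to~$C$ by declaring it zero
on~$A$. The elements~$\D_i$ commute, so the formula
$$\sigma(\lambda_1, \dots, \lambda_k) =
\D_1^{\lambda_1 - \lambda_k} \cdots
\D_{k-1}^{\lambda_{k-1} - \lambda_k}$$
defines a homomorphism $\sigma : \Lambda \to F$, and
$\omega \circ \sigma$ is the identity. For each vertex~$g$
of~$\Gamma$, we put
$$\rho(g) = g \, \sigma(\omega(g))\inv.$$

\begin{lemm} \label{L:Retract}
The map~$\rho$ sends the vertices of~$\Gamma$ into~$A$,
and it is the identity on~$A$. There is a finite
subset~$Q$ of~$D$ that contains $\rho(g)\inv \rho(gx)$ for
every edge $(g,x)$ of~$\Gamma$ with $x$ in~$P_F$.
\end{lemm}

\begin{proof}
For $g = af$ we have
$\rho(g) = a \cdot f \sigma(\omega(f))\inv$. The second
factor lies in~$F$ and is killed by~$\omega$, so it lies
in~$D$. For $g$ in~$A$ we have $\omega(g) = 0$, whence
$\rho(g) = g$. Finally, let $x$ lie in~$P_F$, and put
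$\lambda = \omega(g)$. Then we have
$$\rho(g)\inv \rho(gx) =
\big(\sigma(\lambda)\, x\, \sigma(\lambda)\inv\big)
\cdot \sigma(\omega(x))\inv.$$
This element lies in~$F$ and is killed by~$\omega$, so it
lies in~$D$. The first factor belongs to~$P_F$ by
Proposition~\ref{P:MS}(b), and the second depends on~$x$
only. So it takes finitely many values.
\end{proof}

We now translate paths of~$\Gamma$ into words in the
standard generators. Fix a word~$\wh z$ in $S^{\pm1}$ that
represents~$z$. Likewise, fix a word~$\wh d$ for each~$d$
in~$Q$, with $\wh 1$ empty, and a word~$\wh x_0$ for each
vertical element~$x_0$ of index~$0$. For
$x = \phi^i(x_0)$, put
$$\wh x = \wh z^{\,-i} \, \wh x_0 \, \wh z^{\,i}.$$
The translation of an edge $(g,x)$ is $\wh x$ if $x$ is
vertical, and it is~$\wh d$ with
$d = \rho(g)\inv \rho(gx)$ otherwise. In both cases it
represents $\rho(g)\inv \rho(gx)$. The
translation~$\wh\gamma$ of a path~$\gamma$ is obtained by
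concatenation, an edge crossed backwards contributing the
inverse word. If $\gamma$ is closed, then $\wh\gamma$
represents~$1$ in~$A$.

\begin{lemm} \label{L:Triangle}
There is a constant~$c_1$ such that, for every triangle
whose labels have weight at most~$H$, the translation of
its boundary has area at most $c_1(H+1)$.
\end{lemm}

\begin{proof}
If no label is vertical, the word is
$\wh d_1 \wh d_2 \wh d_3\inv$ with $d_1, d_2, d_3$ in~$Q$.
There are finitely many such words, so their areas are
bounded.

Assume that some label is vertical. The corresponding edge
has its ends in~$A$, and the three labels lie in~$A$ by
Lemma~\ref{L:Relations}$(i)$. So the three vertices lie
in~$A$, where $\rho$ is the identity. Hence a non-vertical
label~$r$ belongs to~$Q$, and the translation of its edge
is~$\wh r$. The word to be considered is therefore
$\wh x \, \wh y \, \wh t^{\,-1}$, where $(x,y,t)$ is the
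relation that labels the triangle.

By Lemma~\ref{L:Relations}$(ii)$, we have
$(x,y,t) = \phi^i(x_1, y_1, t_1)$, where $(x_1,y_1,t_1)$
belongs to a fixed finite list. Looking at a vertical
entry, we find $|i| \le H + K_1$, where $K_1$ bounds the
weights in that list. Let $r$ be one of $x, y, t$, and let
$r_1$ be the corresponding entry of $(x_1,y_1,t_1)$. If
$r$ is vertical, then $\wh r$ is freely equal to
$\wh z^{\,-i} \, \wh r_1 \, \wh z^{\,i}$. Otherwise $r$
equals~$r_1$ and commutes with~$z$. In this case we pass
from $\wh r$ to $\wh z^{\,-i} \, \wh r_1 \, \wh z^{\,i}$
by applying $|i|$ times the relation
$\wh z \, \wh r = \wh r \, \wh z$. That relation has
bounded area, because $Q$ is finite. So, at a cost
$O(|i|)$, we transform $\wh x \, \wh y \, \wh t^{\,-1}$
into a word that is freely equal to
$$\wh z^{\,-i} \,
\big(\wh x_1 \, \wh y_1 \, \wh t_1^{\,-1}\big) \,
\wh z^{\,i}.$$
The area of the latter word is that of the middle factor,
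which belongs to a finite list.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Proposition~\ref{P:Main}$(i)$]
Let $u$ be a word of length~$\ell$ in $S^{\pm1}$ that
represents~$1$ in~$A$. As $S$ is contained in~$P_A$, we
can view~$u$ as a $P$-word. It labels a closed
path~$\gamma$ of~$\Gamma$ based at~$1$, all of whose
vertices lie in~$A$. The word~$\wh\gamma$ is obtained
from~$u$ by replacing each generator with a fixed
equivalent word. So we have
$$\Area(u) \le \Area(\wh\gamma) + c_0 \ell$$
for some constant~$c_0$. Let $h_0$ be the largest weight
of an element of~$S$, and put $H = h_0 + 4K\ell$.

Perform the first pass. By Lemma~\ref{L:Closed}, all
successive words label closed paths of~$\Gamma$. The last
one is $u_1 v_1\inv$. Reading the same closed path from
the end of~$u_1$, we obtain the word $v_1\inv u_1$. This
change of base point permutes the translation cyclically,
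so it does not change its area. Now perform the second
pass. Again the paths remain in~$\Gamma$. By
Lemma~\ref{L:TwoPass}, all edges of the final path are
labelled~$1$, so its translation is the empty word.

Each pass has at most $\ell^2/4$ steps, and each step
pushes the path across two triangles. By
Lemma~\ref{L:Weights}, the labels of these triangles have
weight at most~$H$. So, by Lemma~\ref{L:Triangle}, one
step changes the area of the translation by at most
$2c_1(H+1)$. We conclude
$$\Area(u) \le c_0 \ell
+ c_1 \, \ell^2 \, (h_0 + 4K\ell + 1),$$
which is the announced cubic bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Main}$(ii)$]
Encode a vertical element by its orbit and its index, and
an element of~$P_F$ by its name. We claim that the
step~\eqref{E:Step} can be performed using a finite table
and a bounded number of additions and comparisons of
indices.

The step commutes with~$\phi$. The pairs $(x,y)$ with an
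entry in~$P_F$ form finitely many orbits, and so do the
pairs of vertical elements whose indices differ by at
most~$2K$. A finite table covers these cases. Assume now
that $x$ and~$y$ are vertical, with indices differing by
more than~$2K$. By~\eqref{E:K}, the element $t = x \vee y$
is not vertical, so $\phi$ fixes it. Hence $t$ is a common
right multiple of all elements in the orbits of $x$
and~$y$. If $t^*$ is the lcm of another such pair taken
from the same two orbits, then $t$ and~$t^*$ divide each
other, so they are equal. Thus $t$ depends on the two
orbits only. The complements $x\inv t$ and $y\inv t$ are
then read from a finite table, by equivariance. This
proves the claim.

As $A$ embeds in~$C$, Lemma~\ref{L:TwoPass} decides
whether a word represents~$1$ in~$A$ in at most $\ell^2/2$
steps. By Lemma~\ref{L:Weights}, all indices are
$O(\ell)$, so each step costs $O(\log \ell)$ bit
operations.
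\end{proof}


\section{Including infinite labels}

When some label is~$\infty$, the Artin group splits as an
amalgamated product, and a standard induction applies. For
$T \subseteq S$, the subgroup~$A_T$ generated by~$T$ is
the Artin group of the corresponding
subdiagram~\cite{Lek}. We also use the convexity theorem
of Charney and Paris~\cite{ChP}: every shortest word
in~$S^{\pm1}$ that represents an element of~$A_T$ is a
word in~$T^{\pm1}$.

\begin{lemm} \label{L:Amalgam}
Assume that the pair $s_1, s_2$ has label~$\infty$. For
$i = 1, 2$, put $S_i = S \setminus \{s_i\}$, and let
$\delta_i$ be the Dehn function of~$A_{S_i}$. Then we have
$$\delta_A(\ell) \le
\ell \cdot \max(\delta_1(2\ell), \delta_2(2\ell)).$$
\end{lemm}

\begin{proof}
Put $S_0 = S_1 \cap S_2$. The group~$A$ is the product of
$A_{S_1}$ and~$A_{S_2}$ amalgamated over~$A_{S_0}$. Let
$u$ be a word of length at most~$\ell$ that
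represents~$1$. Cut it into at most $\ell$ blocks that are
alternately words in~$S_1^{\pm1}$ and in~$S_2^{\pm1}$. If
there are two blocks or more, the normal form theorem
shows that one of them represents an element of~$A_{S_0}$.
By convexity, we can replace this block with an equivalent
word in~$S_0^{\pm1}$ that is no longer. This costs at most
$\delta_1(2\ell)$ or $\delta_2(2\ell)$ relations. The new
block merges with its neighbours, so the number of blocks
drops, and the length does not increase. When a single
block remains, it represents~$1$ in $A_{S_1}$ or
in~$A_{S_2}$, and one last filling completes the argument.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Infty}]
We use induction on the size of~$S$. The hypothesis passes
to subsets of~$S$. If some label is~$\infty$, we apply
Lemma~\ref{L:Amalgam}. Otherwise, $A$ is a direct product
of spherical, Euclidean, and two-dimensional Artin groups.
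At most $\ell^2$ commutations sort a word of length~$\ell$
according to the irreducible factors. Each factor has an
at most cubic Dehn function, by~\cite{Cha},
Proposition~\ref{P:Main}$(i)$, or~\cite{HO1}.
\end{proof}


\section{A conjecture}

Every Euclidean Artin group other than the free group of
type~$\wt A_1$ contains~$\ZZ^2$, so it is not hyperbolic,
and its Dehn function is at least quadratic. The gap left
by Proposition~\ref{P:Main}$(i)$ is therefore one factor
of~$\ell$. We expect the lower bound to be the correct
one.

\begin{conj} \label{C:Quad}
Every Artin group of irreducible Euclidean type other
than~$\wt A_1$ has a quadratic Dehn function.
\end{conj}

This is the Euclidean case of the general expectation
recalled at the beginning, and the present paper does not
prove it.

Our diagram has only $O(\ell^2)$ squares, so the extra
factor comes entirely from the weights. The linear growth
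allowed by Lemma~\ref{L:Weights} does occur, and it can
already be seen in the dual structure of type~$\wt A_1$.
There the simple elements are $1$, $\D$, and
elements~$r_i$, for $i$ in~$\ZZ$, that satisfy
$r_i r_{i+1} = \D$. The reversing step is
$r_i\inv r_j \rvr r_{i+1} r_{j+1}\inv$ for $i \ne j$. The
first pass applied to $r_0^{-m} r_{-1}^{m}$ ends with a
word whose positive part is $r_1 r_3 \cdots r_{2m-1}$.

On the other hand, a large weight is not costly in itself.
In the proof of Lemma~\ref{L:Triangle}, a triangle with
three vertical sides has bounded area, whatever its
weight. The factor~$|i|$ appears only when a power of~$z$
has to be carried across an edge labelled in~$P_F$. A
proof of Conjecture~\ref{C:Quad} along these lines would
thus call for diagrams in which, on average, neighbouring
vertical edges have indices that differ by a bounded
amount. We do not know how to produce such diagrams.


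\end{document}
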